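# A short proof of Perrot's index theorem for conformal groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot proved a higher index theorem for the Dolbeault operator on the crossed product of the plane by a discrete group of local conformal maps. His proof renormalizes a chiral field theory and computes its anomaly. We prove the full theorem from one exact formula for the trace of a product of three Cauchy operators. The formula follows from Stokes' theorem and a first-order Taylor expansion, because the commutator of the Cauchy transform with a weighted conformal map has a locally bounded kernel.

## 1. The theorem and what is new

### The cocycles

We use the setting of [P1]. A discrete group $G$ acts on $\mathbb C$ by local conformal maps. Each $g\in G$ has an open domain $\operatorname{Dom}g$, possibly empty or disconnected, and maps it biholomorphically onto $\operatorname{Dom}g^{-1}$. The unit acts as the identity, $g^{-1}$ acts as the inverse of $g$, and $gh$ extends $g\circ h$. Nothing is assumed about fixed points.

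Let $\Omega$ be the algebra of finite sums of symbols $\xi U_g$, where $\xi$ is a smooth form with compact support in $\operatorname{Dom}g$, with product
$$(\xi U_g)(\eta U_h)=\xi\wedge g^*\eta\;U_{hg}.$$
Its degree zero part is $\mathcal A_0=C_c^\infty(\mathbb C)\rtimes G$. By the chain rule,
$$\bar\partial(\xi U_g)=(\bar\partial\xi)U_g,\qquad \nabla(\xi U_g)=\Big(d\xi-\frac{g''}{2g'}\,dz\wedge\xi\Big)U_g$$
are graded derivations. Both have square zero.

Let $I_g$ be the union of the components of $\operatorname{Dom}g$ on which $g$ is the identity. Put $\int_{\Gamma_\infty}\xi U_g=\int_{I_g}\xi$. This is a graded trace on $\Omega$, by the change of variable $w=g(z)$ in the product formula. It vanishes on $\nabla\Omega$ by Stokes' theorem, since $g''=0$ on $I_g$. Hence
$$\operatorname{Td}(a_0,a_1,a_2)=\int_{\Gamma_\infty}a_0\,\nabla a_1\,\nabla a_2$$
is a cyclic cocycle on $\mathcal A_0$.

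Each fixed point $z_0\notin I_g$ of $g$ is a zero of $g(z)-z$ of some finite order $n$. Summing over these points, put
$$\Phi(fU_g)=\sum_{z_0}\frac{-1}{(n-1)!}\,\partial_z^{n-1}\Big(\frac{(z-z_0)^n}{g(z)-z}\,f(z)\Big)\Big|_{z=z_0}.$$
The sum is finite because $f$ has compact support in $\operatorname{Dom}g$.

### The index map

The algebra $\Omega$ acts on smooth forms by $(\xi U_g)\zeta=\xi\wedge g^*\zeta$. With $d^2z=d\bar z\wedge dz/2i$, the Cauchy transform
$$P(\phi\,d\bar z)(z)=\frac1\pi\int\frac{\phi(w)}{z-w}\,d^2w$$
satisfies $\bar\partial P=1$ and $P\bar\partial=1$ on compactly supported data. For $a\in\mathcal A_0$, define operators on functions by
$$\pi_+(a)=a,\qquad \pi_-(a)=P\circ a\circ\bar\partial,\qquad q(a)=\pi_+(a)-\pi_-(a)=P\,(\bar\partial a).$$
Fix $\alpha<-1$ and let $H=L^2(\mathbb C,(1+|z|)^\alpha d^2z)$. We check below that $\pi_\pm$ are representations on $H$, and that $q(a)$ lies in the Schatten class $\mathcal L^p$ for every $p>2$. Fix one such $p$ and put $\mathcal I=\mathcal L^p(H)$.

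Let $\mathcal B$ be any Fréchet $m$-algebra completion of the group ring as in [P1], with $U_gU_h=U_{hg}$. Put $\tilde\rho(fU_g)=fU_g\otimes U_g$. The pair $\rho_\pm=(\pi_\pm\otimes1)\tilde\rho$ is Perrot's quasihomomorphism $\rho$. It extends to a completion $\mathcal A$ of $\mathcal A_0$. The map to be computed, called the diagonal map in [P1], is
$$K_i^{\rm top}(\mathcal I\hat\otimes\mathcal A)\xrightarrow{\ \rho_!\ }K_i^{\rm top}(\mathcal I\hat\otimes\mathcal B)\xrightarrow{\ \operatorname{ch}\ }HP_i(\mathcal B).$$

Let $T\mathcal B$ be the tensor algebra, $J$ the kernel of $T\mathcal B\to\mathcal B$, and $R$ the pro-algebra $(T\mathcal B/J^k)_k$. Then $HP_*(\mathcal B)$ is the homology of the complex
$$X(R):\quad R\rightleftarrows\Omega^1R_\natural,\qquad c\mapsto\natural\,\mathbf dc,\qquad \bar b(\natural\,c\,\mathbf dc')=[c,c'],$$
where $\natural$ is the quotient by commutators [CQ, P2]. Tensor products with $R$, and the complex $X(R)$, are formed at each level $k$ before taking the inverse limit. Matrix traces are understood throughout.

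**Theorem 1** (Perrot [P1, Theorems 1.1 and 4.3]). *Let $e\in M_N(\mathcal A_0)$ be idempotent and let $u\in1+M_N(\mathcal A_0)$ be invertible. Let $\tilde e\in M_N(\mathcal A_0)\otimes R$ be an idempotent lift of $\tilde\rho(e)$, and let $\tilde u\in1+M_N(\mathcal A_0)\otimes R$ be a lift of $\tilde\rho(u)$. Then, in $HP_*(\mathcal B)$,*
$$\operatorname{ch}(\rho_![e])=\Phi(\tilde e)-\frac1{2\pi i}\int_{\Gamma_\infty}\tilde e\,\nabla\tilde e\,\nabla\tilde e,\tag{1}$$
$$\operatorname{ch}(\rho_![u])=\frac{\natural\,\Phi(\tilde u^{-1}\mathbf d\tilde u)}{\sqrt{2\pi i}}-\frac1{2(2\pi i)^{3/2}}\;\natural\!\int_{\Gamma_\infty}\tilde u^{-1}\,\nabla\tilde u\,\nabla\tilde u^{-1}\,\mathbf d\tilde u.\tag{2}$$

The right-hand sides are the cap products of $\Phi+\operatorname{Td}$ with $\operatorname{ch}(\tilde\rho(e))$ and $\operatorname{ch}(\tilde\rho(u))$, written out as in [P1]. Since $J/J^k$ is nilpotent, the lifts exist and $\tilde u$ is invertible. The canonical lifts used in [P1] are one choice.

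### Previous work

The only proof of Theorem 1 that I know is Perrot's [P1], also presented in [P5, Chapter 5]. It has four stages:

1. The odd index is written as the boundary of a formal series of renormalized eta-cochains, following [P3].
2. The singular graphs with one, two and three vertices are extended to distributions, case by case.
3. Their variations are computed and the cancellations between them are verified.
4. The even case is deduced by Bott periodicity.

For actions without fixed points, Perrot had earlier obtained $\operatorname{Td}$ from the Connes–Moscovici index theorem [P4]. For a single holomorphic map, the residues in $\Phi$ go back to Atiyah and Bott [AB]. For degenerate fixed points see Toledo [T] and Sibner and Sibner [SS].

### What is new

We replace all four stages by a scalar identity and a substitution into it. On the $(0,1)$-part $\Omega^{0,1}$ of $\Omega$, define the principal value
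$$\Lambda(\phi\,d\bar z\,U_g)=\frac1\pi\ \mathrm{pv}\!\int_{\operatorname{Dom}g\setminus I_g}\frac{\phi(z)}{g(z)-z}\,d^2z .$$
Adjoin a unit to $\mathcal A_0$ to get $\mathcal A_0^+$, and let $q,\bar\partial,\nabla,\Phi$ vanish on it.

**Theorem 2.** *The functional $\Phi$ is a trace. For all $a_0,a_1,a_2\in\mathcal A_0^+$,*
$$\begin{aligned}\operatorname{Tr}\big(q(a_0)q(a_1)q(a_2)\big)={}&\Phi(a_0a_1a_2)-\frac1{2\pi i}\operatorname{Td}(a_0,a_1,a_2)\\&-\Lambda\big(a_0(\bar\partial a_1)a_2+a_1(\bar\partial a_2)a_0+a_2(\bar\partial a_0)a_1\big).\end{aligned}\tag{3}$$

Up to normalization, the left side is Connes' character of the pair $\pi_\pm$ [C]. The second line is the Hochschild coboundary of the cyclic cochain $(a,a')\mapsto\Lambda(a\,\bar\partial a'-a'\,\bar\partial a)$. Thus (3) computes the character exactly, as a cochain.

The proof uses no eta-cochains, formal series or products of distributions. It treats fixed points of all finite orders together, and it gives both parities directly. No result of [P1] is used. From [P2] we take only the general construction of $\rho_!$ and $\operatorname{ch}$, recalled in Section 4.

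Some ingredients have known sources. The functional $\Lambda$ is Perrot's renormalized one-vertex graph in elementary form, and the Taylor expansion that produces $g''/2g'$ also occurs in his computation. Principal values are classical [HL]. Computing an index as the trace of a cube goes back to [C] and [ASS].

## 2. Two classical facts

Let $m\ge0$ be a smooth radial function of integral one, supported in the unit disc. For $0<\varepsilon\le1$, let $S_\varepsilon$ be convolution with $m_\varepsilon=\varepsilon^{-2}m(\cdot/\varepsilon)$. Put
$$P_\varepsilon=S_\varepsilon P=PS_\varepsilon .$$
For convolutions, norms and integral kernels, we identify $\phi\,d\bar z$ with $\phi$.

**Lemma 3.** *Let $D$ be a closed disc and $p>2$. After compression to $L^2(D)$, the operator $P_\varepsilon$ is of trace class, $P\in\mathcal L^p$, and $P_\varepsilon\to P$ in $\mathcal L^p$ as $\varepsilon\to0$. Moreover, $P1_D\in\mathcal L^p(H)$.*

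*Proof.* Let $\kappa(z)=\theta(z)/\pi z$, where the test function $\theta$ equals $1$ within distance $1$ of $D-D$. On $L^2(D)$, the operators $P$ and $P_\varepsilon$ are compressions of the convolutions with $\kappa$ and $m_\varepsilon*\kappa$ on a large square torus.

The derivative $\partial_{\bar z}\kappa$ is the Dirac mass plus a smooth function. So the Fourier multiplier $\hat\kappa(\nu)$ is $O((1+|\nu|)^{-1})$ and lies in $\ell^p(\mathbb Z^2)$. The multiplier $\hat m_\varepsilon$ decreases rapidly, is bounded by $1$, and tends to $1$ pointwise. This proves the first three claims.

Let $D'$ be the concentric disc of twice the radius. Then $1_{D'}P1_D\in\mathcal L^p(H)$ by the above. The remainder $(1-1_{D'})P1_D$ is Hilbert–Schmidt, since $\int_{|z|>1}|z|^{\alpha-2}d^2z<\infty$. ∎

Call $D$ *large* if it contains $\operatorname{supp}\xi$ and $g(\operatorname{supp}\xi)$ for every term $\xi U_g$ of the elements under discussion. These terms act boundedly on $L^2$, and $\xi U_g=1_D(\xi U_g)1_D$. In particular, $q(a)=P1_D(\bar\partial a)\in\mathcal L^p(H)$.

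Next, let $F$ be a compactly supported function that is smooth outside a finite set. Suppose that near each point $z_0$ of this set, $F=\phi(z)(z-z_0)^{-n}$ with $\phi$ smooth and $n\ge1$. Its principal value integral is the limit, as $r\to0$, of the integral outside the discs $|z-z_0|<r$.

**Lemma 4.** *The principal value exists and obeys the usual change of variables formula for biholomorphic maps. With the derivative taken away from the poles,*
$$\frac1\pi\ \mathrm{pv}\!\int\partial_{\bar z}F\,d^2z=-\sum_{z_0}\frac{\partial_z^{n-1}\phi(z_0)}{(n-1)!}.\tag{4}$$

*Proof.* By a partition of unity we may take $F=\phi z^{-n}$, with $\phi$ a test function. By Stokes' theorem, the left side of (4) is
$$-\lim_{r\to0}\frac1{2\pi i}\oint_{|z|=r}\phi\,z^{-n}dz .$$
Expand $\phi$ in monomials $z^j\bar z^l$ with $j+l<n$, plus a remainder $O(|z|^n)$. Only $z^{n-1}$ contributes to the limit. This gives (4).

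Since $z^j\bar z^l=\partial_{\bar z}(\bar z\cdot z^j\bar z^l)/(l+1)$, the same expansion gives a test function $\sigma$ such that, away from $0$,
$$F\,d\bar z\wedge dz=d\big(\bar z\,\sigma\,z^{-n}dz\big)+\text{a bounded form}.$$
The first term has principal value zero by (4). So the principal value exists, and it is the ordinary integral of the bounded form.

If $w$ is another holomorphic coordinate centred at $0$, then $z/w$ is holomorphic and nonzero. Hence $\bar z\sigma z^{-n}dz=\bar w\sigma_1w^{-n}dw$ with $\sigma_1$ smooth. The first term therefore has principal value zero in the coordinate $w$ as well. ∎

Thus $\Lambda$ is well defined. Applying (4) to $F=f/(g(z)-z)$ gives
$$\Lambda(\bar\partial a)=\Phi(a).\tag{5}$$

## 3. Proof of the trace identity

We use Hölder's inequality for Schatten classes and the cyclicity of the trace. We also use the standard fact that a trace class operator on $L^2(D)$ with a continuous kernel has as its trace the integral of that kernel over the diagonal [Br].

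For $a\in\mathcal A_0$ and a compactly supported $(0,1)$-form $\eta$, we have $\bar\partial(aP\eta)=(\bar\partial a)P\eta+a\eta$. The function $aP\eta$ has compact support, so applying $P$ gives
$$P(\bar\partial a)P=aP-Pa.\tag{6}$$
This also holds, trivially, for $a=1$. It implies $q(a)q(a')=a\,q(a')+q(a)\,a'-q(aa')$, which says that $\pi_-$ is multiplicative.

The next lemma is the main computation. Its two terms come from the isolated and the non-isolated fixed points.

**Lemma 5.** *Let $a\in\mathcal A_0^+$ and $\beta\in\Omega^{0,1}$, and take traces on $L^2(D)$ with $D$ large. As $\varepsilon\to0$, both $\operatorname{Tr}\big(\beta P_\varepsilon(\bar\partial a)P\big)$ and $\operatorname{Tr}\big(\beta P(\bar\partial a)P_\varepsilon\big)$ converge to*
$$W(a,\beta)=\Lambda(\beta a-a\beta)-\frac1{2\pi i}\int_{\Gamma_\infty}\nabla a\;\beta .$$

*Proof.* Everything vanishes for $a=1$, so take $a=fU_g$ and $\beta=\phi\,d\bar z\,U_h$. Put $K=aP-Pa$. By (6), the two traces are $\operatorname{Tr}(\beta S_\varepsilon K)$ and $\operatorname{Tr}(\beta KS_\varepsilon)$.

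*Step 1: the kernel of $K$ is locally bounded.* We have $g^*d\bar z=\overline{g'}\,d\bar z$, and $d^2w=|g'(v)|^2d^2v$ for $w=g(v)$. So the kernel is
$$K(z,w)=\frac1\pi\left[\frac{f(z)}{g(z)-w}-\frac{f(v)}{g'(v)(z-v)}\right],\qquad v=g^{-1}(w).\tag{7}$$
The first term is read as zero for $z\notin\operatorname{supp}f$, and the second as zero for $w\notin g(\operatorname{supp}f)$. Thus $K$ is smooth off the compact set
$$C=\{(v,g(v)):v\in\operatorname{supp}f\}.$$

Near $C$, put $t=z-v$. Then $g(z)-g(v)=g'(v)\,t\,\big(1+\frac{g''(v)}{2g'(v)}t+O(|t|^2)\big)$. The two poles in (7) cancel, and uniformly near $C$,
$$\pi g'(v)\,K(z,g(v))=\Big(\partial_zf-\frac{g''}{2g'}f\Big)(v)+\frac{\bar t}{t}\,\partial_{\bar z}f(v)+O(|t|).\tag{8}$$
So $K$ is locally bounded. Give it the following values on $C$:
$$K(v,g(v))=\frac1{\pi g'(v)}\Big(\partial_zf-\frac{g''}{2g'}f\Big)(v).\tag{9}$$

*Step 2: passage to the limit.* The kernels of $S_\varepsilon K$ and $KS_\varepsilon$ are radial averages of $K$ in the first and second variable respectively. They are continuous, and locally bounded uniformly in $\varepsilon$.

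Both converge to $K$ at every point. Off $C$ this follows from continuity. On $C$, for the first variable, it follows from (8), since $\bar t/t$ has mean zero on circles. For the second variable, write $w=g(z)+s$. Then $t=-s/g'(z)+O(|s|^2)$, so $\bar t/t$ is a constant multiple of $\bar s/s$ up to $O(|s|)$, and the same argument applies.

If an operator $M$ has a continuous kernel, then $\beta M$ has the continuous kernel $\phi(z)M(h(z),w)$. By dominated convergence, both traces therefore tend to
$$\int\phi(w)\,K(h(w),w)\,d^2w.\tag{10}$$

*Step 3: evaluation.* Let $O$ be the open set of points near which $h$ and $g^{-1}$ are defined and agree. By compactness and the identity theorem, only finitely many $w\in\operatorname{supp}\phi\setminus O$ have $(h(w),w)\in C$.

Outside $O$ we may thus insert (7) in (10) and integrate its two terms separately as principal values. In the second term we substitute $w=g(v)$, as Lemma 4 allows. The result is
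$$\frac1\pi\,\mathrm{pv}\!\int_{w\notin O}\frac{\phi(w)f(h(w))}{gh(w)-w}\,d^2w-\frac1\pi\,\mathrm{pv}\!\int_{g(v)\notin O}\frac{f(v)\overline{g'(v)}\,\phi(g(v))}{hg(v)-v}\,d^2v .$$
On the supports of the numerators, the two restrictions say $w\notin I_{gh}$ and $v\notin I_{hg}$. So this is $\Lambda(\beta a)-\Lambda(a\beta)$.

On $O$ we use (9) and the same substitution. Since $dz\wedge d\bar z=-2i\,d^2z$, the contribution is
$$\frac1\pi\int_{g^{-1}(O)}\Big(\partial_zf-\frac{g''}{2g'}f\Big)\,\overline{g'}\,(\phi\circ g)\,d^2v=-\frac1{2\pi i}\int_{\Gamma_\infty}\nabla a\;\beta .\qquad∎$$

**Proof of Theorem 2.** Put $\beta_j=\bar\partial a_j$. The left side of (3) is $\operatorname{Tr}(P\beta_0P\beta_1P\beta_2)$. It may be computed on $L^2(D)$ for a large $D$, because $\beta_j=1_D\beta_j1_D$ and the weight gives an equivalent norm on $D$.

By Lemma 3 and Hölder's inequality, this trace is the limit of $\operatorname{Tr}(P\beta_0P\beta_1P_\varepsilon\beta_2)$. Apply (6) to $P\beta_0P$. As $P_\varepsilon$ is of trace class, we may separate the two terms and permute their factors cyclically:
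$$\operatorname{Tr}\big((a_0P-Pa_0)\beta_1P_\varepsilon\beta_2\big)=\operatorname{Tr}(\beta_2a_0\,P\beta_1P_\varepsilon)-\operatorname{Tr}(a_0\beta_1\,P_\varepsilon\beta_2P).$$
By Lemma 5, the limit is $W(a_1,\beta_2a_0)-W(a_2,a_0\beta_1)$. Since $\int_{\Gamma_\infty}$ is a graded trace, this equals
$$\Lambda(\beta_2a_0a_1+a_2a_0\beta_1-a_0\beta_1a_2-a_1\beta_2a_0)-\frac1{2\pi i}\int_{\Gamma_\infty}a_0(\nabla a_1\,\beta_2+\beta_1\nabla a_2).$$

The integral is $\operatorname{Td}(a_0,a_1,a_2)$, because $\beta_j$ is the $(0,1)$-part of $\nabla a_j$. By the Leibniz rule,
$$\beta_2a_0a_1+a_2a_0\beta_1=\bar\partial(a_2a_0a_1)-a_2\beta_0a_1 .$$
Together with (5), this proves (3) with $\Phi(a_2a_0a_1)$ in place of $\Phi(a_0a_1a_2)$.

For $a_0=1$, the identity just proved reads $0=\Phi(a_2a_1)-\Phi(a_1a_2)$, again by (5). So $\Phi$ is a trace, and (3) follows. ∎

## 4. Proof of the index theorem

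### The definitions of $\rho_!$ and $\operatorname{ch}$

We recall the general constructions of [P2, §§4 and 6]. They involve no geometry. The pushforward by a quasihomomorphism is the difference class:
$$\rho_![e]=[\rho_+(e)]-[\rho_-(e)],\qquad \rho_![u]=[\rho_-(u)^{-1}\rho_+(u)].$$

A class in $K_*^{\rm top}(\mathcal I\hat\otimes\mathcal B)$ is given by an idempotent congruent to $E_0=\operatorname{diag}(1,0)$, or by an invertible congruent to $1$, modulo matrices over $\mathcal I\hat\otimes\mathcal B$. Choose any lift $E$ or $V$ of the same kind over $\mathcal I\hat\otimes R$. For $p\le3$, the Chern character is the class in $X(R)$ of
$$\operatorname{Tr}\big((E-E_0)^3\big),\qquad\text{respectively}\qquad\frac1{2\sqrt{2\pi i}}\;\natural\operatorname{Tr}\big((V-1)(V^{-1}-1)\,V^{-1}\mathbf dV\big).\tag{11}$$
For $p>3$ one uses analogues of higher degree. They give the same class as (11) when $E-E_0$ or $V-1$ has entries in $\mathcal L^3\hat\otimes R$, as is the case below.

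### Coefficients

We use (3) for elements of $\mathcal A_0^+\otimes M_N(R^+)$, and allow one argument to have coefficients in $\Omega^1R$. The maps $q,\bar\partial,\nabla,\Phi,\Lambda,\int$ and $\operatorname{Tr}$ act on the first tensor factor. The map $\mathbf d$ acts on the second and commutes with them.

For arguments $a_j\otimes c_j$, multiply the scalar identity by $\operatorname{tr}(c_0c_1c_2)$. This gives (3) up to cyclic permutations of the $c_j$ in its last two terms. Such permutations have no effect in $\Omega^1R_\natural$. In $R$ they add explicit boundaries, since $cc'-c'c=\bar b(\natural\,c\,\mathbf dc')$.

We write $\equiv$ for equality modulo boundaries. Every primitive, here and below, is given by a formula independent of the level $k$. So these equalities hold in the inverse limit $X(R)$.

### The even case

Put $e_\pm=\pi_\pm(\tilde e)$ and
$$Z=\begin{pmatrix}e_-&1-e_-\\1-e_-&e_-\end{pmatrix},\qquad E=Z\begin{pmatrix}e_+&0\\0&1-e_-\end{pmatrix}Z .$$
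Then $Z^2=1$ and $E-E_0=Z\operatorname{diag}(q(\tilde e),0)\,Z$. The idempotent $E$ lifts the standard representative of $\rho_![e]$. With $Y=\operatorname{diag}(q(\tilde e)^3,0)$, the cycle (11) is
$$\operatorname{Tr}(ZYZ)=\operatorname{Tr}Y+\bar b\,\natural\operatorname{Tr}(ZY\,\mathbf dZ)\equiv\operatorname{Tr}\big(q(\tilde e)^3\big).$$

Apply (3) to $(\tilde e,\tilde e,\tilde e)$. Differentiating $\tilde e^2=\tilde e$ gives $\tilde e(\bar\partial\tilde e)\tilde e=0$, so the $\Lambda$ term vanishes:
$$\operatorname{Tr}\big(q(\tilde e)^3\big)\equiv\Phi(\tilde e)-\frac1{2\pi i}\int_{\Gamma_\infty}\tilde e\,\nabla\tilde e\,\nabla\tilde e .$$
This is (1).

### The odd case

Put $\omega=\tilde u^{-1}\mathbf d\tilde u$, $u_\pm=\pi_\pm(\tilde u)$, $\omega_\pm=\pi_\pm(\omega)$ and $V=u_-^{-1}u_+$. Then $V-1=-q(\tilde u^{-1})u_+$ and $V^{-1}-1=-u_+^{-1}q(\tilde u)$. Hence
$$y:=(V-1)(V^{-1}-1)=q(\tilde u^{-1})\,q(\tilde u).$$
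Also,
$$V^{-1}\mathbf dV=\omega_+-V^{-1}\omega_-V=q(\omega)+[V-1,\,V^{-1}\omega_-].$$

As $y$ commutes with $V$, its product with the last commutator is $[V-1,\,yV^{-1}\omega_-]$. The two entries of this commutator have their operator factors in $\mathcal L^3$ and $\mathcal L^{3/2}$, so $\natural\operatorname{Tr}$ vanishes on it. By (11),
$$2\sqrt{2\pi i}\,\operatorname{ch}(\rho_![u])\equiv\natural\operatorname{Tr}\big(q(\omega)\,q(\tilde u^{-1})\,q(\tilde u)\big).\tag{12}$$

Apply (3) to $(\omega,\tilde u^{-1},\tilde u)$. By the Leibniz rule, the three terms inside $\Lambda$ satisfy
$$\omega(\bar\partial\tilde u^{-1})\tilde u+\tilde u^{-1}(\bar\partial\tilde u)\omega=\mathbf d(\tilde u^{-1}\bar\partial\tilde u)-\bar\partial\omega,\qquad \tilde u(\bar\partial\omega)\tilde u^{-1}=\mathbf d\big((\bar\partial\tilde u)\tilde u^{-1}\big).$$
Since $\Lambda(\bar\partial\omega)=\Phi(\omega)$, the right side of (12) equals
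$$2\,\natural\,\Phi(\omega)-\frac1{2\pi i}\,\natural\!\int_{\Gamma_\infty}\omega\,\nabla\tilde u^{-1}\,\nabla\tilde u-\natural\,\mathbf d\,\Lambda\big(\tilde u^{-1}\bar\partial\tilde u+(\bar\partial\tilde u)\tilde u^{-1}\big).$$

The last term is a boundary. In the middle term, move $\omega$ cyclically to the right and use
$$\nabla\tilde u^{-1}\,\nabla\tilde u\;\tilde u^{-1}=\tilde u^{-1}\,\nabla\tilde u\,\nabla\tilde u^{-1}.$$
Dividing by $2\sqrt{2\pi i}$ gives (2). This completes the proof of Theorem 1. ∎
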